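\documentclass{article}

\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\Ri}{\mathfrak{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Nc}{\mathscr{N}}
\newcommand{\Rc}{\mathscr{R}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\Yc}{\mathscr{Y}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
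\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Optimal bounds for linear algebra over $\Z_p[[u]]$\\ and related rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a complete discretely valued field and let $S_\nu$ be the ring of
series over $K$ bounded by $1$ on the open disc of valuation $>\nu$. For
rational $\nu$, Caruso and Lubicz bounded the number of generators of the
maximal module attached to a submodule of $S_\nu^d$ in terms of the continued
fraction of $\nu$. We describe maximal modules for every real slope $\nu$, and
we find the best possible bound in terms of the slope, the rank $r$ and the
Weierstrass degree $w$ of the module. It never exceeds $r+w$. We also show that
$1+(r+1)w/2$ bases are enough to describe the maximal module at all larger
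slopes. Finally, we compute maximal sums from truncated data in polynomial time,
with a loss of slope which is optimal and independent of the number of
generators.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $\Ri$ be a complete discrete valuation ring, with uniformizer $\pi$,
fraction field $K$ and normalized valuation $v_K$. Given a real number $\nu$,
called the \emph{slope}, put $v_\nu(\sum a_nu^n)=\inf_n(v_K(a_n)+\nu n)$ and
$$S_\nu=\{f\in K[[u]] \mid v_\nu(f)\geq 0\},\qquad
I_\nu(\gamma)=\{f\in K[[u]]\mid v_\nu(f)\geq\gamma\}.$$
Thus $S_0=\Ri[[u]]$. Submodules of $S_\nu^d$ may need arbitrarily many
generators. To compute with them when $\nu$ is rational, Caruso and Lubicz
\cite{CL} replace a module $\M$ by its \emph{maximal module} $\Max(\M)$, the
largest torsion-free module containing $\M$ with finite colength. They prove
\cite[Theorem 1.2]{CL} that, if $\nu=[a_0;a_1,\ldots,a_n]$, then $\Max(\M)$ is
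generated by at most
\begin{equation}\label{eq:CL}
d\cdot\Big(2+\sum_{i\geq 1}a_{2i}\Big)
\end{equation}
elements. This quantity is unbounded on every interval of slopes, and can be
exponential in the size of $\nu$. This matters because computations at finite
precision, such as those of \cite{CL2}, keep changing the slope.

Our first aim is to replace \eqref{eq:CL} by an optimal bound, valid for all
real slopes. We define $\Max(\M)$ as the bidual of $\M$, which agrees with the
above when $\nu$ is rational. The bound involves two quantities. The first is
the \emph{Weierstrass degree} $w(\M)$. If $\M$ has rank $r$ and is given by a
matrix of generators, it is the smallest Weierstrass degree of an $r\times r$
minor of minimal valuation. It is finite if $\nu$ is rational, and also for any
$\nu$ if the generators converge on a larger disc. The second is a concave
function $L_\nu$. Write $\{x\}$ for the fractional part of $x$. Put $n_0=0$, and
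let $n_1<n_2<\cdots$ be the positive integers $n$ such that $\{\nu n\}\neq0$ and
$\{\nu n\}<\{\nu m\}$ for $0<m<n$. Then $L_\nu$ is the function on $[0,\infty)$
with $L_\nu(n_s)=s$ which is affine between consecutive $n_s$, and constant
after the last $n_s$ if there is one. We prove the following (see Theorems
\ref{th:structure} and \ref{th:main}).

\begin{theorem}\label{intro:main}
Let $\nu\in\R$ and let $\M$ be a sub-$S_\nu$-module of $S_\nu^d$ of rank
$r\geq1$. Then $\Max(\M)$ is isomorphic to
$I_\nu(\gamma_1)\oplus\cdots\oplus I_\nu(\gamma_r)$ for some real numbers
$\gamma_i$. If $w=w(\M)$ is finite, $\Max(\M)$ is generated by at most
$$r+\big\lfloor r\cdot L_\nu(w/r)\big\rfloor\ \leq\ r+w$$
elements. The left hand side is attained for every triple $(\nu,r,w)$.
\end{theorem}

For instance, for $\nu=1-1/q$ with $q\geq 3$, the bound \eqref{eq:CL} is $d(q+1)$
and ours is $\min(r+w,rq)$. For $\nu=(\sqrt5-1)/2$, ours is $O(r\log(2+w/r))$.
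When $w$ is infinite, $\Max(\M)$ may fail to be finitely generated, even if $\M$
has two generators (Example \ref{ex:infinite}).

If $\nu$ is rational and is written $[a_0;a_1,\ldots,a_{2m}]$ with an even last
index, the maximum of $L_\nu$ is $\sum_{i\geq1} a_{2i}$. Forgetting $w$, we get
the bound $r(1+\sum_{i\geq1} a_{2i})$, which implies \eqref{eq:CL}. This limiting
case is known in substance. Indeed, for $\Ri=\mathbb C[[\pi]]$ the ring $S_\nu$
is a cyclic quotient surface singularity. Its reflexive modules are sums of
modules of rank one \cite{Herzog}, whose generators were counted by Nakajima and
Yoshida \cite{NY} following Wunram \cite{Wunram}, and the upper bound of
\cite{BHU}, rank times multiplicity, is attained. For general $\Ri$ and rational
$\nu$, the decomposition is in \cite[\S3.3]{CL}. What Theorem \ref{intro:main}
adds is the exact dependence on $w$, which makes the bound uniform in the slope,
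and the irrational slopes, for which $S_\nu$ is not noetherian. Related structure
theorems over other non-noetherian rings are due to Gabber and Ramero
\cite[Theorem 11.4.27]{GR} and Kedlaya \cite[\S2]{Ked}.

We then let the slope vary. For polynomial ideals in Tate algebras, Caruso,
Vaccon and Verron \cite{CVV} showed that one finite Gr\"obner basis serves all
radii of convergence. For maximal modules there is a quantitative statement of
the same kind (see Theorem \ref{th:variation}).

\begin{theorem}\label{intro:variation}
Let $\M\subset S_\nu^d$ be finitely generated, of rank $r$ and finite
Weierstrass degree $w$. Then $[\nu,\infty)$ is the union of at most $1+(r+1)w/2$
intervals, on each of which
$$\Max(S_\mu\M)=I_\mu(\mu t_1)\,b_1\oplus\cdots\oplus I_\mu(\mu t_r)\,b_r$$
with vectors $b_i$ and integers $t_i\geq 0$ independent of $\mu$, and
$\sum t_i\leq w$.
\end{theorem}

Finally we consider series known only up to $u$-adic precision $p_u$ and
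$\pi$-adic precision $p_\pi$. Assume that $\M_2\subset\pi^{-c}\M_1$ and that
$\M_2$ has $e$ generators. Caruso and Lubicz compute the maximal sum of $\M_1$
and $\M_2$ after raising the slope to $\nu+ec/p_u$ \cite[Theorems 1.3 and
4.7]{CL}. Their algorithm takes as input the coordinates of the generators of
$\M_2$ on those of $\M_1$. We remove the factor $e$, and we also treat the case
where these coordinates are unknown (see Theorem \ref{th:precision} and
Corollary \ref{cor:coordinates} for precise statements).

\begin{theorem}\label{intro:precision}
Let $\nu<\nu'$ be rational, let $\M_1\subset S_\nu^d$ be maximal, of known rank
and of Weierstrass degree $w<p_u$, and let $\M_2\subset\pi^{-c}\M_1$. Assume that
$$\nu'\geq\nu+\frac{c}{p_u-w}$$
and that $p_\pi$ satisfies \eqref{eq:hyp}. Then an approximation of
$\Max(S_{\nu'}\M_1+S_{\nu'}\M_2)$ can be computed in polynomial time from
approximations of generators of $\M_1$ and $\M_2$ in the canonical basis. If
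$\M_2$ is given by coordinates on a basis of $\M_1$, the condition becomes
$\nu'\geq\nu+c/p_u$. Neither threshold can be lowered in general.
\end{theorem}

The paper has three further sections. In \S\ref{sec:arith} we study $S_\nu$ for a
real slope and count the generators of $I_\nu(\gamma)$. In \S\ref{sec:modules} we
prove Theorems \ref{intro:main} and \ref{intro:variation}. Algorithms and
precision are the subject of \S\ref{sec:precision}.

\section{Arithmetic of $S_\nu$ for a real slope}\label{sec:arith}

\subsection{Notations and first properties}

We put $B_\nu=S_\nu[1/\pi]$, and denote by $\Gamma_\nu$ the closure of
$\Z+\nu\Z$ in $\R$. The \emph{Weierstrass degree} $\deg_W^\nu(f)$ of a nonzero
$f=\sum a_nu^n\in B_\nu$ is the least $n$ with $v_K(a_n)+\nu n=v_\nu(f)$, and is
$+\infty$ if there is no such $n$. We set
$$v_\nu^+(f)=(v_\nu(f),\deg^\nu_W(f))$$
and order these pairs lexicographically. For a vector or a matrix, $v_\nu^+$ is
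the minimum over the entries, and its two components are again written $v_\nu$
and $\deg^\nu_W$. We drop $\nu$ when it is clear.

\begin{lemma}\label{lem:basic}
Let $f,g\in B_\nu$ be nonzero.
\begin{enumerate}
\item The function $\mu\mapsto v_\mu(f)$ is continuous and concave on
$[\nu,\infty)$. Its right derivative is $\deg_W^\mu(f)$, which is nonincreasing,
right continuous, and finite for $\mu>\nu$. The same holds for vectors.
\item We have $v^+(fg)=v^+(f)+v^+(g)$ and $v^+(f+g)\geq\min(v^+(f),v^+(g))$.
\item The series $f$ is a unit of $B_\nu$ if and only if $\deg_W(f)=0$. The ring
$S_\nu$ is local, with maximal ideal $\mm=\{f\in S_\nu\mid f(0)\in\pi\Ri\}$.
\item If $w=\deg_W(f)$ is finite, then $B_\nu=fB_\nu\oplus K[u]_{<w}$, and $f$ is
a unit times a monic polynomial of degree $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function in (1) is an infimum of nondecreasing affine functions. It is thus
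concave, nondecreasing and upper semicontinuous, hence continuous. For $\mu>\nu$
the infimum is attained. If $\deg_W^\mu(f)=n<\infty$, the term of degree $n$
remains the first minimal one on a right neighbourhood of $\mu$. If
$\deg^\nu_W(f)=\infty$, then $\deg^\mu_W(f)\to\infty$ as $\mu$ decreases to
$\nu$: otherwise one term would be minimal for all $\mu$ close to $\nu$, hence at
$\nu$. This proves (1). In (2), the inequality is checked on coefficients. The
equality is Gauss's lemma for the slopes $\mu>\nu$, and follows at $\nu$ from (1).

If $\deg_W(f)=0$ then $f=f(0)(1-z)$ with $z\in S_\nu$ and $z(0)=0$, and
$\sum z^n$ converges $u$-adically in $S_\nu$. With (2), this gives (3). For (4),
write $f=f_0+u^wf_1$ with $\deg f_0<w$. Then $f_1$ is a unit and $v(f_0)>v(f)$.
Let $\tau(\sum a_nu^n)=\sum_{n\geq w}a_nu^{n-w}$. As $B_\nu$ is complete, the map
$q\mapsto\tau(qf)=qf_1+\tau(qf_0)$ is bijective, which gives the direct sum. If
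$\tau(qf)=1$, then $qf$ is monic of degree $w$. So $\deg_W(qf)\leq w$ and $q$ is
a unit.
\end{proof}

We denote by $V_\nu$ the valuation ring of $v_\nu$ in $\Frac(S_\nu)$, so that
$S_\nu=B_\nu\cap V_\nu$. The map $v^+$ extends to fractions $f/g$ with
$\deg_W(g)<\infty$. Those with $v^+(f/g)\geq(0,0)$ form a ring $\Oc_\nu$, and
$S_\nu\subset\Oc_\nu\subset V_\nu$.

\subsection{The modules $I_\nu(\gamma)$}

Let $\gamma\in\Gamma_\nu$. The elements of $I_\nu(\gamma)$ are the series
$\sum c_nz_n$ with $c_n\in\Ri$, where
\begin{equation}\label{eq:zn}
z_n=\pi^{\lceil\gamma-\nu n\rceil}u^n,\qquad v_\nu(z_n)=\gamma+\{\nu n-\gamma\}.
\end{equation}
The infimum of $v_\nu$ on $I_\nu(\gamma)$ is therefore $\gamma$. Since
$I_\nu(\gamma)$ contains a power of $\pi$, we get
\begin{equation}\label{eq:dual}
\{f\in\Frac(S_\nu)\mid fI_\nu(\gamma)\subset S_\nu\}=I_\nu(-\gamma).
\end{equation}
We call an index $n\geq0$ a \emph{record} of a sequence $(x_n)$ if $x_n<x_m$ for
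all $m<n$.

\begin{lemma}\label{lem:records}
The minimal number of generators of $I_\nu(\gamma)$ is finite if and only if
$\gamma\in\Z+\nu\N$. It is then the number of records of
$(\{\nu n-\gamma\})_{n\geq0}$.
\end{lemma}

\begin{proof}
Each $z_n$ lies in $S_\nu z_m$ for some record $m\leq n$. If there are finitely
many records, grouping the terms of a series shows that these $z_m$ generate. If
$m$ is a record, the coefficient of $z_m$ in any element of $\mm I_\nu(\gamma)$
lies in $\pi\Ri$. Hence these $z_m$ are linearly independent in
$I_\nu(\gamma)/\mm I_\nu(\gamma)$. Finally the sequence has infimum $0$, so it has
finitely many records exactly when it takes the value $0$.
\end{proof}

\begin{lemma}\label{lem:basechange}
Let $\mu>\nu$, and let $\kappa=\min_nv_\mu(z_n)$. Then
$S_\mu I_\nu(\gamma)=I_\mu(\kappa)$.
\end{lemma}

\begin{proof}
The inclusion $\subset$ is clear. Let $\kappa=v_\mu(z_m)$ and $f\in I_\mu(\kappa)$.
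The part of $f$ of degree $\geq m$ lies in $S_\mu z_m$. A term $z$ of $f$ of
degree $n<m$ satisfies $v_\nu(z)\geq\kappa-(\mu-\nu)n\geq v_\nu(z_m)\geq\gamma$.
\end{proof}

\subsection{Counting records}

The link between generators and one-sided best approximations is taken from
\cite[\S3.3]{CL}. We need to know how early the records can occur.

\begin{proposition}\label{prop:count}
The function $L_\nu$ is nondecreasing and concave, and $L_\nu(x)\leq x$. For
$t\in\N$, the module $I_\nu(\nu t)$ is generated by at most $1+L_\nu(t)$
elements. If $t=n_s$, it needs exactly $1+s$ generators.
\end{proposition}

\begin{proof}
If $\nu\in\Z$ then $L_\nu=0$ and $I_\nu(\nu t)$ is free, so assume
$\nu\notin\Z$. We run the subtractive Euclidean algorithm in the lattice
$\mathcal G=\{(n,\nu n+j)\mid n,j\in\Z\}$. Its state is a basis $a=(m,y)$,
$b=(m',-y')$ of $\mathcal G$ with $y,y'>0$. Initially $a=(0,1)$ and
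$b=(1,\{\nu\}-1)$. If $y>y'$ we replace $a$ by $a+b$, and call this a
\emph{lower} stage. If $y<y'$ we replace $b$ by $a+b$, and call this an
\emph{upper} stage. If $y=y'$ the stage is \emph{terminal} and we stop. If the
process does not stop, there are infinitely many stages of both kinds.

A vector $ia+jb$ with $i,j>0$ has first coordinate at least $m+m'$. Hence
\begin{equation}\label{eq:gap}
(n,x)\in\mathcal G,\quad 0<n<m+m'\quad\Longrightarrow\quad x\geq y\ \text{ or }\
x\leq-y'.
\end{equation}
It follows by induction that the $s$-th lower stage produces $m=n_s$, and that
all the $n_s$ arise in this way. So $n_s-n_{s-1}$ is the value of $m'$ at the
$s$-th lower stage. These gaps are nondecreasing positive integers, which proves
the first sentence.

Let $0=\rho_0<\rho_1<\cdots$ be the records of $(\{\nu(n-t)\})_{n\geq 0}$. We
claim that
\begin{equation}\label{eq:late}
\text{if $\rho_s$ exists, then $n_s$ exists and $n_s\leq\rho_s$.}
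\end{equation}
From a record with value $x$, the distance to the next one is
$$D(x)=\min\{n>0\mid (n,x')\in\mathcal G\text{ for some }x'\in[-x,0)\},$$
a nonincreasing function of $x$, possibly infinite. We walk along the records
while the algorithm runs. At the start of each stage we shall have $x<y+y'$ and
$D(x)\geq m'$, where $x$ is the value at the current record. This holds
initially. If $x\geq y'$, then $D(x)=m'$. In that case we \emph{move} to the next
record, which replaces $x$ by $x-y'$. Otherwise we stay. In both cases we end
with $x<\max(y,y')$, which is the next value of $y+y'$. The condition on $D(x)$
persists at a lower stage, where $m'$ is unchanged. At an upper stage it follows
from $x<y'$ and \eqref{eq:gap}. After a terminal stage we have $x<y$ and all
second coordinates in $\mathcal G$ are multiples of $y$, so no record is left. If
there is no terminal stage, then $m'\to\infty$. Thus the walk visits every record.

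Let $\Phi$ be the number of moves made so far, plus $1$ if $x\geq y$. Initially
$\Phi=0$. At an upper or terminal stage $y$ is unchanged, and a move starts from
$x\geq y'\geq y$ and ends with $x<y$. So $\Phi$ does not increase. At a lower
stage $\Phi$ increases by at most $1$, because a move decreases $x$ and $y$ by
the same amount. Consequently the $s$-th move takes place no earlier than the
$s$-th lower stage. As $m'$ never decreases,
$\rho_s-\rho_{s-1}\geq n_s-n_{s-1}$, and \eqref{eq:late} follows.

The sequence vanishes at $n=t$. So every record satisfies $n_s\leq\rho_s\leq t$,
whence $s\leq L_\nu(t)$. If $t=n_s>0$, the sequence equals $1-\{\nu t\}$ at $n=0$
and $\{\nu n\}-\{\nu t\}$ for $0<n\leq t$, so its records are $n_0,\ldots,n_s$.
We conclude with Lemma \ref{lem:records}.
\end{proof}

\begin{remark}
Let $\nu=[a_0;a_1,\ldots]\notin\Z$, and let $q_i$ be the denominators of the
convergents. The algorithm performs one lower stage, then $a_1-1$ upper stages,
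$a_2$ lower stages, $a_3$ upper stages, and so on. The gaps $n_s-n_{s-1}$ are thus
$1$, then $q_1$ repeated $a_2$ times, $q_3$ repeated $a_4$ times, \emph{etc.} If
$\nu=[a_0;a_1,\ldots,a_{2m}]$, the last stage of this list is terminal instead.
The last gap is then deleted, and $\max L_\nu=\sum_{i=1}^m a_{2i}$.
\end{remark}

\section{Maximal modules over $S_\nu$}\label{sec:modules}

\subsection{Iwasawa's theorem for a real slope}

Let $\M\subset S_\nu^d$ be a submodule of rank $r\geq1$, not necessarily finitely
generated. Everything below applies equally to submodules of $\pi^{-c}S_\nu^d$.
We put $\M^\vee=\Hom(\M,S_\nu)$.

\begin{definition}
The \emph{maximal module} of $\M$ is
$$\Max(\M)=\{x\in\Frac(S_\nu)\cdot\M\mid\varphi(x)\in S_\nu\text{ for all }
\varphi\in\M^\vee\},$$
and $\M$ is \emph{maximal} if $\M=\Max(\M)$. Consider the $r\times r$ minors of
all matrices with columns in $\M$. We let $h(\M)$ be the infimum of their
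valuations, and $w(\M)$ the least Weierstrass degree of a minor of valuation
$h(\M)$, or $+\infty$ if there is none.
\end{definition}

The coordinate forms show that $\Max(\M)\subset S_\nu^d$. If the columns of a
matrix $A$ generate $\M$, then $(h(\M),w(\M))=v^+(\bigwedge^rA)$ by the
Cauchy--Binet formula. When $\nu$ is rational, $S_\nu$ is a noetherian normal
local domain of dimension $2$. The bidual of $\M$ then contains $\M$ with finite
colength and has depth $2$, so it is the maximal module of \cite{CL}.

The next proof is an ultrametric version of Halmos's wandering subspace proof of
the Beurling--Lax theorem \cite{Halmos}. It uses two classical facts. First, a
finite dimensional normed space over $K$ has an orthogonal basis
\cite[\S2.4]{BGR}. Second, any product of copies of $\Ri$ is linearly compact: a
chain of cosets of closed submodules has nonempty intersection \cite{Zelinsky}.

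\begin{theorem}\label{th:structure}
There exist linearly independent $b_1,\ldots,b_r\in B_\nu^d$ and
$\gamma_1,\ldots,\gamma_r\in\Gamma_\nu$ such that
$$\Max(\M)=I_\nu(\gamma_1)\,b_1\oplus\cdots\oplus I_\nu(\gamma_r)\,b_r.$$
Conversely, every module of this form is maximal.
\end{theorem}

\begin{proof}
The converse follows from \eqref{eq:dual}. Let $\Nc=\M^\vee[1/\pi]$. It is a
torsion-free $B_\nu$-module, of rank $r$ since it contains the coordinate forms.
For $\varphi\in\Nc$ put $\val(\varphi)=\inf_{x\in\M}v(\varphi(x))$, so that
$\M^\vee=\{\val\geq0\}$. A form lies in $u\Nc$ if and only if all its values have
zero constant term. Forms which are $K$-independent in $\Nc/u\Nc$ are
$B_\nu$-independent, as one sees by dividing a relation by the largest possible
power of $u$. Hence $s=\dim_K\Nc/u\Nc\leq r$.

For $\bar\varphi\in\Nc/u\Nc$, let $\val(\bar\varphi)$ be the supremum of $\val$ on
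the lifts of $\bar\varphi$. If $\bar\varphi\neq0$ it is finite, being at most
$v_K(\varphi(x)(0))$ for every $x$. It is also attained. Indeed, fix
$\gamma_0<\val(\bar\varphi)$. By \eqref{eq:zn}, the set of all maps
$\M\to I_\nu(\gamma_0)$ is a product of copies of $\Ri$. For
$\gamma_0\leq\gamma<\val(\bar\varphi)$, the lifts with $\val\geq\gamma$ form a
closed coset in it, and these cosets have a common point.

Choose an orthogonal basis of $\Nc/u\Nc$, and lift it to
$\varphi_1,\ldots,\varphi_s$ with
$\gamma_i:=\val(\varphi_i)=\val(\bar\varphi_i)$. Note that
$\gamma_i\in\Gamma_\nu$. Any $\varphi\in\Nc$ can be written
$\sum c_{i,0}\varphi_i+u\varphi'$ with $c_{i,0}\in K$, and orthogonality gives
$$v_K(c_{i,0})+\gamma_i\geq\val(\bar\varphi)\geq\val(\varphi).$$
Therefore $\val(u\varphi')\geq\val(\varphi)$. Repeating this with $\varphi'$, and
so on, we obtain series $f_i=\sum_n c_{i,n}u^n$ with
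$v(f_i)+\gamma_i\geq\val(\varphi)$. The values of $\varphi-\sum f_i\varphi_i$ are
divisible by every power of $u$, so $\varphi=\sum f_i\varphi_i$. Thus $s=r$ and
$\M^\vee=\bigoplus I_\nu(-\gamma_i)\varphi_i$. By \eqref{eq:dual}, the basis
$(b_i)$ dual to $(\varphi_i)$ has the required property.
\end{proof}

\begin{lemma}\label{lem:lattice}
We have $\M[1/\pi]\cap V_\nu\M\subset\Max(\M)$. If $x_1,\ldots,x_r\in\M$ have a
minor $\delta$ of valuation $h(\M)$, then $\Max(\M)\subset\sum V_\nu x_j$.
\end{lemma}

\begin{proof}
The first assertion holds because $B_\nu\cap V_\nu=S_\nu$. Let $\psi_j(x)$ be the
minor obtained from $\delta$ by replacing $x_j$ with $x$, and let $h=h(\M)$. Then
$I_\nu(-h)\psi_j\subset\M^\vee$. By \eqref{eq:dual}, $v(\psi_j(x))\geq h$ for
$x\in\Max(\M)$. It remains to use Cramer's rule $x=\sum(\psi_j(x)/\delta)x_j$.
\end{proof}

\subsection{The number of generators}

\begin{theorem}\label{th:main}
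Assume that $w=w(\M)$ is finite. Then
$\Max(\M)\simeq\bigoplus_{i=1}^r I_\nu(\nu t_i)$ for some $t_i\in\N$ with
$\sum t_i\leq w$, and $\Max(\M)$ is generated by at most
$r+\lfloor rL_\nu(w/r)\rfloor$ elements. For all $\nu\in\R$, $r\geq1$ and
$w\geq0$, there is a maximal submodule of $S_\nu^r$ of rank $r$ and Weierstrass
degree $w$ which needs exactly this number of generators.
\end{theorem}

\begin{proof}
Take $x_1,\ldots,x_r\in\M$ having a minor $\delta$ with $v^+(\delta)=(h(\M),w)$.
Let $A$ be the matrix of their coordinates in the basis $(b_i)$ of Theorem
\ref{th:structure}. Its $i$-th row has entries in $I_\nu(\gamma_i)$. By Lemma
\ref{lem:lattice}, for any $f_i\in I_\nu(\gamma_i)$ the matrix $\diag(f_i)$ is the
product of $A$ by a matrix over $V_\nu$. Hence $v(\det A)=\sum\gamma_i$. Moreover
$\det A$ divides $\delta$ in $B_\nu$, so $\deg_W(\det A)\leq w$.

Thus $\det A$ has a term of degree at most $w$ and valuation $\sum\gamma_i$. This
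term is a finite sum of products of $r$ terms, one from each row of $A$. In one of
these products, the $i$-th factor has valuation exactly $\gamma_i$ for every $i$.
If $t_i$ is its degree, then $\gamma_i\in\Z+\nu t_i$ and $\sum t_i\leq w$. This is
the first assertion. By Proposition \ref{prop:count}, the number of generators is
at most
$$\sum_{i=1}^r(1+L_\nu(t_i))\leq r+rL_\nu(w/r).$$

For the last assertion, let $s$ be the largest index with $rn_s\leq w$. Put
$j=\lfloor(w-rn_s)/(n_{s+1}-n_s)\rfloor$ if $n_{s+1}$ exists, and $j=0$ otherwise.
Take $j$ of the $t_i$ equal to $n_{s+1}$ and the other $r-j$ equal to $n_s$. Then
$\sum t_i\leq w$. As $S_\nu$ is local, $\bigoplus I_\nu(\nu t_i)$ needs
$r+rs+j=r+\lfloor rL_\nu(w/r)\rfloor$ generators. Its Weierstrass degree is
$\sum t_i$, because $t_i$ is the first zero of $(\{\nu(n-t_i)\})_{n\geq0}$. We
multiply the first summand by $u^{w-\sum t_i}$, and the whole module by a large
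power of $\pi$.
\end{proof}

\begin{example}\label{ex:infinite}
Let $\nu$ be irrational, take $\gamma\in(0,1)$ outside $\Z+\nu\N$, and let
$f=\sum z_n$ with $z_n$ as in \eqref{eq:zn}. The ideal $\M=(\pi,f)$ has dual
$I_\nu(-\gamma)$. So $\Max(\M)=I_\nu(\gamma)$, which is not finitely generated.
Compare with the incoherence examples of \cite[\S1]{Ked}.
\end{example}

\subsection{Weierstrass preparation for matrices}

We now give a more explicit construction, in the spirit of the Popov form of a
polynomial matrix \cite{Popov} and of Birkhoff factorisation.

Let $(\be_i)$ be the canonical basis of $B_\nu^r$. We compare terms $au^n\be_i$ by
the lexicographic order on the triples $(v_\nu(au^n),n,i)$. The \emph{leading
monomial} of a nonzero polynomial vector is the monomial $u^n\be_i$ of its
smallest term. Suppose that the $i$-th row of a square matrix has leading monomial
$u^{t_i}\be_i$ for every $i$. Then its determinant has Weierstrass degree
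$\sum t_i$. Indeed, every permutation other than the identity uses an entry to the
left of the diagonal, and so gives a strictly larger $v^+$.

Let $A\in M_r(B_\nu)$ have nonzero determinant, with $w=\deg_W(\det A)$ finite.
Let $\Rc=B_\nu^rA$ be its row module and $Q=B_\nu^r/\Rc$. By Lemma
\ref{lem:basic}, $\det A$ is a unit times a monic polynomial $g$ of degree $w$,
and $g\be_i\in\Rc$. Let $t_i$ be the least integer such that $u^{t_i}\be_i$ is the
leading monomial of a polynomial vector of $\Rc$. We call the elements of
$X=\{u^n\be_i\mid n<t_i\}$ the \emph{standard monomials}.

\begin{proposition}\label{prop:prep}
\begin{enumerate}
\item We have $\sum t_i=w$, and $X$ is a $K$-basis of $Q$. The expression
$z\equiv\sum_{x\in X}c_xx$ of any monomial $z$ satisfies $v(c_xx)\geq v(z)$ for
all $x$.
\item Let $G$ be the matrix whose $i$-th row is $u^{t_i}\be_i$ minus its expression
on $X$. This row has leading monomial $u^{t_i}\be_i$, the polynomial $\det G$ is
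monic of degree $w$, and $A=PG$ with $P\in\GL_r(B_\nu)$.
\item If the entries of $A$ are polynomials of degree at most $n$, so are those of
$P$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}(4), there is a polynomial matrix $\tilde A$ congruent to
$A$ modulo $g^2$. Then $\det\tilde A=gg'$ with $g'\in K[u]$ prime to $g$. As $g$
kills $Q$, the module $Q$ is the $g$-primary part of $K[u]^r/K[u]^r\tilde A$.
Hence $\dim_KQ=w$. The standard monomials are independent in $Q$ by definition, so
$\sum t_i\leq w$. Vectors of $\Rc$ realising the $t_i$ have a determinant which is
a multiple of $\det A$, so $\sum t_i\geq w$. Thus $X$ is a basis. If $z\notin X$,
the leading monomial of $z-\sum c_xx\in\Rc$ is not standard, so it is $z$. This
proves (1) and the first claim of (2).

Looking at the degrees in each column, we have $G=(1+O(1/u))\diag(u^{t_i})$. So
$\det G$ is monic of degree $w$. Write $G=UA$. Since $\det G$ and $\det A$ have the
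same Weierstrass degree, $U$ is invertible, which proves (2). Finally, $K[u]^rG$ is
contained in $\Rc\cap K[u]^r$ and both have codimension $w$ in $K[u]^r$, so they
are equal. If $A$ is polynomial, then so is $P=AG^{-1}$. The degree bound holds
because $G^{-1}$ has entries in $K[[1/u]]$.
\end{proof}

\subsection{Variation with the slope}

Let $\M$ be finitely generated, of rank $r$, with $w=w(\M)$ finite. Projecting on
the rows of a minor of Weierstrass degree $w$ identifies $\M[1/\pi]$ with a
submodule of $B_\nu^r$ containing $gB_\nu^r$, for a polynomial $g$ as above. By
Lemma \ref{lem:basic}(4), this submodule is generated by its intersection with
$K[u]^r$, so it is free. Fix a basis, and let $A$ be the $r\times k$ matrix of the
coordinates of generators of $\M$. Then $\deg_W^\nu(\bigwedge^rA)\leq w$ by Lemma
\ref{lem:basic}(2). For $\mu\geq\nu$, we have $S_\mu\M\simeq AS_\mu^k$ and
$AB_\mu^k=B_\mu^r$.

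Fix $\mu\geq\nu$ and choose a set $I$ of $r$ columns for which $v^+_\mu(\det A_I)$
is minimal. Write $A_I=PG$ by Proposition \ref{prop:prep} at the slope $\mu$. Then
\begin{equation}\label{eq:birkhoff}
A=P\cdot\diag(u^{t_i})\cdot Z,\qquad Z=\diag(u^{-t_i})\,G\,A_I^{-1}A.
\end{equation}
By Cramer's rule, $Z$ has entries in $\Oc_\mu$, and $Z_I\in\GL_r(\Oc_\mu)$. The dual
of $AS^k_\mu$ is $\{\varphi\in B_\mu^r\mid v_\mu(\varphi A)\geq0\}$, and
multiplication by $Z$ preserves $v_\mu$. If $P_i$ denotes the $i$-th column of $P$,
we obtain
\begin{equation}\label{eq:maxP}
\Max(AS_\mu^k)=\bigoplus I_\mu(\mu t_i)P_i.
\end{equation}
This last step uses only that $v_\mu(Z)\geq0$ and $v_\mu(\det Z_I)=0$. We call the
multiset of the $t_i$ the \emph{type} at $\mu$, and denote by $\sigma_j(\mu)$ the
sum of its $j$ smallest members.

\begin{theorem}\label{th:variation}
The type does not depend on the choice of $I$. Each $\sigma_j$ is nonincreasing and
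right continuous, so the type is constant on each of at most $1+(r+1)w/2$ half-open
intervals covering $[\nu,\infty)$. On each of them, \eqref{eq:maxP} holds with the
matrix $P$ and the integers $t_i$ obtained at the left endpoint.
\end{theorem}

\begin{proof}
Multiplication of row vectors by $\bigwedge^jZ$ preserves $v_\mu^+$. So
\eqref{eq:birkhoff} gives
$$\sigma_j(\mu)=\min\Big\{\deg_W^\mu\big(\varphi\cdot{\textstyle\bigwedge^j}A\big)
\ \Big|\ \varphi\text{ a nonzero row vector over }B_\mu\Big\}.$$
This is independent of $I$. It is nonincreasing, because $B_\mu$ grows with $\mu$
and $\deg_W^\mu$ does not increase. By Lemma \ref{lem:basic}(1), the conditions
that $Z$ has entries in $\Oc_\mu$ and that $Z_I\in\GL_r(\Oc_\mu)$ persist when
$\mu$ increases slightly. This gives right continuity. The nonnegative integer
$\sum_j\sigma_j$ drops at each change of type, and its value at $\nu$ is at most
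$\sum_jjw/r=(r+1)w/2$.

Now let $\mu_0<\mu_1$ have the same type, and let $I,P,G,Z$ be obtained at $\mu_0$.
The function $v_\mu(\bigwedge^rA)$ has right derivative $\sigma_r(\mu)$, so it is
affine from $\mu_0$ to a point beyond $\mu_1$. The concave function
$v_\mu(\det A_I)$ lies above it, with the same value and right derivative at
$\mu_0$. The two functions therefore agree on this interval. Hence
$v_{\mu_1}(A_I^{-1}A)\geq0$ and $\deg_W^{\mu_1}(\det A_I)=\sum t_i$.

Let $X_0$ and $X_1$ be the sets of standard monomials of $A_I$ at $\mu_0$ and
$\mu_1$. The space $Q=B_{\mu_1}^r/B_{\mu_1}^rA_I$ has basis $X_1$. It is also spanned
by $X_0$, which has the same cardinality, so $X_0$ is a basis too. Call an expression
$z\equiv\sum c_xx$ in $Q$ \emph{$\mu$-integral} if
$v_K(c_x)\geq\mu(\deg z-\deg x)$ for all $x$. Let $T$ be the matrix expressing $X_1$
on $X_0$. By Proposition \ref{prop:prep}(1), $T$ is $\mu_0$-integral and $T^{-1}$ is
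$\mu_1$-integral. The sum of the degrees is $\sum\binom{t_i}2$ for both $X_0$ and
$X_1$. So $\det T$ and $\det T^{-1}$ both lie in $\Ri$, and are units. The cofactor
formula for the inverse of $T^{-1}$ now shows that $T$ is $\mu_1$-integral.

Passing through $X_1$, we see that the expression of any monomial on $X_0$ is
$\mu_1$-integral. This says that $Z_I=\diag(u^{-t_i})G$ satisfies
$v_{\mu_1}(Z_I)\geq0$, whence $v_{\mu_1}(Z)\geq0$. Since $\det G$ is monic of degree
$\sum t_i$, we also have $v_{\mu_1}(\det Z_I)\leq0$. Thus \eqref{eq:maxP} holds at
$\mu_1$.
\end{proof}

\section{Computation at finite precision}\label{sec:precision}

\subsection{Representation of the data}

In this section all slopes are rational. As in \cite[\S4]{CL}, we assume that the
usual operations in $\Ri/\pi^n\Ri$ take time polynomial in $n$. The
\emph{$(p_u,p_\pi)$-approximation} of an element of $S_\nu$ is its class modulo the
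ideal $\pi^{p_\pi}S_\nu+(S_\nu\cap u^{p_u}K[[u]])$. It consists of $p_u$ coefficients
in $\Ri/\pi^{p_\pi}\Ri$ on the monomials $\pi^{-\lfloor\nu n\rfloor}u^n$. Determinants
are computed in polynomial time without division \cite{Berkowitz}.

We represent a module as a sum $\sum_{i=1}^kI_\nu(\gamma_i)b_i$, with
$b_i\in S_\nu^d$ and \emph{weights} $\gamma_i\in\Gamma_\nu\cap[0,1]$. Zero weights give
an ordinary family of generators. Linearly independent $b_i$ give the
$(M,L)$-representation of \cite{CL}, and the module is then maximal.

\begin{lemma}\label{lem:algo}
Let $H$ be an $m\times k$ matrix over $S_\mu\cap K[u]$, with entries of degree at most
$n$. Assume that the determinant of its first $k$ rows has valuation at most an integer
$C$. From $H$ modulo $\pi^{C+1}S_\mu$, one can compute in time polynomial in $m$, $n$,
$C$ and the size of $\mu$:
\begin{enumerate}
\item $k$ rows which span the same $V_\mu$-module as all the rows, and whose determinant
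has valuation at most $C$;
\item a basis $y_1,\ldots,y_k$ of $B_\mu^k$ made of polynomial vectors, and the numbers
$v(Hy_i)$, such that $v(H\sum f_iy_i)=\min_i(v(f_i)+v(Hy_i))$ for all $f_i\in B_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), start with the first $k$ rows and add the others one at a time. Each time, keep
among the $k+1$ rows a subset of $k$ whose determinant has the smallest valuation. By
Cramer's rule it spans the discarded row. That valuation stays at most $C$, so it can be
read modulo $\pi^{C+1}$.

For (2), we may now assume that $H$ is square. Write its transpose as $PG$ by Proposition
\ref{prop:prep}; here $t_i\leq kn$. Since $\det P$ is a unit, the $i$-th row of $\adj(P)$
gives a polynomial vector $y$ of degree at most $(k-1)n$ such that $Hy$ has leading
monomial $u^{t_i}\be_i$. No polynomial vector gives $u^t\be_i$ with $t<t_i$.

Put $z_t=\pi^{-\lfloor\mu t\rfloor}u^t$. For each $i$ and for $t=0,1,\ldots$, we look for
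$y$ of degree at most $(k-1)n$ such that all terms of $Hy-z_t\be_i$ are larger than
$z_t\be_i$. This means that the coefficient of $z_{t'}\be_j$ in $Hy-z_t\be_i$ lies in
$\Ri$ if $z_{t'}\be_j$ is larger than $z_t\be_i$, and in $\pi\Ri$ otherwise. Any solution
satisfies $\pi^Cy\in S_\mu^k$ by Cramer's rule. In the coefficients of $\pi^Cy$, the
conditions form a linear system of polynomial size over $\Ri/\pi^{C+1}\Ri$. We solve it
with a Smith normal form, and any lift of a solution is an exact solution.

The first success occurs at $t=t_i$ and gives $y_i$, with $v(Hy_i)=v(z_{t_i})$. The
determinant of the vectors $Hy_i$ has Weierstrass degree $\sum t_i=\deg_W(\det H)$, so
$(y_i)$ is a basis. Its valuation is $\sum v(Hy_i)$, so the stated formula follows from
Cramer's rule.
\end{proof}

\subsection{The maximal sum}

\begin{theorem}\label{th:precision}
Let $\M_1=\sum_{i=1}^kI_\nu(\gamma_i)b_i$ be maximal of rank $r\geq 1$, let $M_1$ be the
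matrix with columns $b_i$, and put $h=h(\M_1)$, $w=w(\M_1)$. Let $c\geq1$ be an integer
and let $\M_2\subset\pi^{-c}\M_1$ be generated by the columns of a matrix $M_2$. Assume
that
\begin{equation}\label{eq:hyp}
p_u>w,\qquad\nu'\geq\nu+\frac c{p_u-w},\qquad p_\pi\geq h+c+(\nu'-\nu)w.
\end{equation}
Suppose given $\nu,\nu',c,r$, the weights, and the $(p_u,p_\pi)$-approximations of $M_1$
and $\pi^cM_2$. Then one can compute in polynomial time exact polynomial vectors
$y_1,\ldots,y_k\in S_{\nu'}^k$ and weights $\gamma_i'$ such that
$$\Max(S_{\nu'}\M_1+S_{\nu'}\M_2)=\pi^{-c-1}\sum_{i=1}^kI_{\nu'}(\gamma'_i)\,M_1y_i.$$
In particular, the vectors $M_1y_i\in S_{\nu'}^d$ are known at precision $(p_u,p_\pi)$. If
$k=r$, the sum is direct.
\end{theorem}

\begin{proof}
Put $\eps=\nu'-\nu$, $\eta=h+\eps w$ and $\M=S_{\nu'}\M_1+S_{\nu'}\M_2$. We write $v'$ for
$v_{\nu'}$ and $V$ for $V_{\nu'}$. By \eqref{eq:hyp},
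\begin{equation}\label{eq:margin}
\min(p_\pi,\ h+\eps p_u)\geq\eta+c.
\end{equation}

\emph{Step 1: finding a minor.} Multiply each $b_i$ by the monomial $\pi^au^n$ of
valuation $\gamma_i$ with $n\geq 0$ least, and let $A$ be the resulting matrix. It is known
at precision $(p_u,p_\pi)$; only $n<p_u$ needs to be tested. Every element of $\M_1$ is an
$\Oc_\nu$-combination of its columns, so $v_\nu^+(\bigwedge^rA)=(h,w)$.

We locate a minor with this value by a device of Gabizon and Raz \cite{GabRaz}. For a
submatrix $A'$ of $A$, let $D(A')=\det(WA'W')\in S_\nu[\theta]$, where $W$ has $r$ rows,
$W'$ has $r$ columns, and both have $(i,j)$ entry $\theta^{ij}$. We claim that the
coefficient vector of $D(A')$ has the same $v_\nu^+$ as $\bigwedge^rA'$. We may assume that
$A'$ has rank $r$. By Cramer's rule $A'=X\Delta'X'$, where $\Delta'$ is an $r\times r$
submatrix minimising $v_\nu^+(\det\Delta')$, and $X$, $X'$ are matrices over the valuation
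ring $\Oc_\nu$ containing an identity block. Over the residue field of $\Oc_\nu$, the rows
of $X'$ are the coefficients of $r$ independent polynomials $f_a$, and
$\det(X'W')=\det(f_a(\theta^j))$. After row operations the $f_a$ have distinct degrees. A
single permutation then gives the top degree, so this determinant is nonzero. The same
holds for $\det(WX)$, and the claim follows.

As $h<p_\pi$ and $w<p_u$, we can read $(h,w)$ on the approximation of $D(A)$, and test
whether $v_\nu^+(\bigwedge^rA')=(h,w)$. We delete rows and columns as long as this remains
true. We end with an $r\times r$ submatrix $\Delta$, on a set $J$ of rows, whose
determinant $\delta$ satisfies $v_\nu^+(\delta)=(h,w)$. In particular $v'(\delta)\leq\eta$.

\emph{Step 2: truncation.} Put $\psi(x)=\adj(\Delta)x_J$. This map is injective on the
vector space spanned by $\M$. For $x\in\M_1$ the coordinates of $\psi(x)$ are minors, so
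$v_\nu(\psi(x))\geq h$. Let $m_j\in\M_1$ be the columns of $\pi^cM_2$. We know the
approximations of $\delta$, $\psi(m_j)$ and $\psi(b_i)$. Fix polynomial lifts
$\tilde\delta$, $\zeta_j$ and $\xi_i$ of degree less than $p_u$. Passing from $v_\nu$ to
$v'$ raises the valuation of a term of degree $\geq p_u$ by at least $\eps p_u$. So
\eqref{eq:margin} gives
\begin{equation}\label{eq:errors}
v'(\delta-\tilde\delta)\geq\eta+c,\qquad v'(\psi(m_j)-\zeta_j)\geq\eta+c,\qquad
v'(\psi(b_i)-\xi_i)\geq\eta+c-\gamma_i.
\end{equation}

By Lemma \ref{lem:basechange}, $S_{\nu'}I_\nu(\gamma_i)=I_{\nu'}(\kappa_i)$, where
$\kappa_i=v'(s_i)$ for a monomial $s_i\in I_\nu(\gamma_i)$. We have
$\gamma_i\leq\kappa_i\leq1$. Hence $\deg s_i\leq1/\eps\leq p_u$, and $s_i$ is found by
enumeration. The lattice $\Lc=\pi^cV\psi(\M)$ contains $\pi^c\delta V^r$, hence every
vector with $v'\geq\eta+c$. By \eqref{eq:errors}, $\Lc$ is spanned by the known polynomial
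vectors
$$\pi^c\tilde\delta\,\be_l,\qquad\pi^cs_i\xi_i,\qquad\zeta_j.$$
Lemma \ref{lem:algo}(1), with $C=rp_\pi$, extracts from them a matrix $\Omega$ such that
$\Lc=\Omega V^r$.

\emph{Step 3: equations for the maximal sum.} By Theorem \ref{th:structure} and Lemma
\ref{lem:basechange}, $S_{\nu'}\M_1$ is maximal. It lies between $\pi^c\M$ and $\M$. So
Lemma \ref{lem:lattice} gives
$$\pi^c\Max(\M)=S_{\nu'}\M_1\cap\pi^cV\M=M_1\Yc,\qquad
\Yc=\Big\{y\in\bigoplus I_{\nu'}(\kappa_i)\ \Big|\ \psi(M_1y)\in\Lc\Big\}.$$
Let $\Xi$ have columns $\xi_i$. For $y\in\bigoplus I_{\nu'}(\kappa_i)$, the difference
$\psi(M_1y)-\Xi y$ lies in $\Lc$ by \eqref{eq:errors}. Therefore, with $s=s_1\cdots s_k$,
$$\Yc=\{y\in B_{\nu'}^k\mid v'(Hy)\geq v'(s\det\Omega)\},\qquad
H=\begin{pmatrix}\det\Omega\cdot\diag(s/s_i)\\ s\cdot\adj(\Omega)\,\Xi\end{pmatrix}.$$
The matrix $H$ depends only on the chosen lifts. Its entries are polynomials of
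$S_{\nu'}$ of degree $O(kp_u)$, and its top block has a determinant of valuation at most
$k(rp_\pi+k)$.

\emph{Step 4: solving.} Lemma \ref{lem:algo}(2) yields
$\Yc=\bigoplus I_{\nu'}(\beta_i)y_i$ with $\beta_i=v'(s\det\Omega)-v'(Hy_i)$. Multiply
$y_i$ by a power of $\pi$ so that $-1<\beta_i\leq0$. Then $y_i\in\Yc\subset S_{\nu'}^k$,
and we take $\gamma'_i=\beta_i+1$.
\end{proof}

The algorithm AddVector of \cite{CL} receives a column of a matrix $\Lambda$ such that
$M_2=M_1\Lambda$, and the slope is raised by $c/p_u$ for each column. A single increase is
enough.

\begin{corollary}\label{cor:coordinates}
Let $\Lambda$ be a $k\times e$ matrix over $\pi^{-c}S_\nu$, and let $\nu'\geq\nu+c/p_u$.
From the $(p_u,c)$-approximation of $\pi^c\Lambda$, one can compute
$\Max(S_{\nu'}^k+\Lambda S_{\nu'}^e)$ exactly, in polynomial time. If $\M_1$ and $\M_2$ are
generated by the columns of $M_1$ and $M_1\Lambda$, the image of this module by $M_1$
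contains $S_{\nu'}\M_1+S_{\nu'}\M_2$ with finite colength. It is the maximal sum when the
columns of $M_1$ are independent.
\end{corollary}

\begin{proof}
Apply Theorem \ref{th:precision} to the module $S_\nu^k$, for which $h=w=0$. Finite
colength is preserved by taking images, and maximality by isomorphisms.
\end{proof}

\begin{remark}\label{rem:ordinary}
Ordinary generators can be listed in polynomial time as well. Let $A$ be a matrix of
generators of $\M_1+\M_2$. The concave function $v_\mu(\bigwedge^rA)$ is at least $h-rc$ at
$\nu$ and at most $\eta$ at $\nu'$. Hence
$$w(\M)\leq w+rc/\eps\leq rp_u.$$
By Theorem \ref{th:main}, $\Max(\M)$ needs at most $r(p_u+1)$ generators, whatever the
continued fraction of $\nu'$. By the same theorem, an element of $\Max(\M)$ which is
divisible by $u^{rp_u+1}$ in $\Max(\M)[1/\pi]$ lies in $\mm\Max(\M)$. So, by Nakayama's
lemma, the vectors $\pi^{-c}M_1(\pi^{\lceil\beta_i-\nu'n\rceil}u^ny_i)$ with $n\leq rp_u$
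generate $\Max(\M)$. They are known at precision $(p_u,p_\pi-c)$.
\end{remark}

\subsection{Optimality}

\begin{proposition}\label{prop:optimal}
Let $0\leq w<p_u$ and $c\geq1$. Assume either that $\nu<\nu'\leq\nu+(c-1)/(p_u-w)$, or that
$\nu(p_u-w)\in\Z$ and $\nu<\nu'<\nu+c/(p_u-w)$. Then there are a free module
$\M_1\subset S_\nu$ of Weierstrass degree $w$, and two elements of
$S_\nu\cap\pi^{-c}\M_1$ congruent modulo $u^{p_u}$, which give different maximal sums with
$\M_1$ over $S_{\nu'}$.
\end{proposition}

\begin{proof}
Put $\lambda=\pi^{-c-\lfloor\nu(p_u-w)\rfloor}u^{p_u-w}$, and $b=\pi^au^w$ with $a$ so large
that $b$ and $\lambda b$ lie in $S_\nu$. Take $\M_1=S_\nu b$ and the two elements $0$ and
$\lambda b$. We have
$$v_{\nu'}(\lambda)=\{\nu(p_u-w)\}-c+(\nu'-\nu)(p_u-w)<0.$$
The two maximal sums are $S_{\nu'}b$ and the strictly larger module
$I_{\nu'}(v_{\nu'}(\lambda))\,b$.
\end{proof}

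Thus the slope of Theorem \ref{th:precision} cannot be lowered when $\nu(p_u-w)\in\Z$, in
particular over $\Ri[[u]]$, however large $p_\pi$ is. The case $w=0$ gives the same
conclusion for Corollary \ref{cor:coordinates}.

If $v_{\nu'}(\lambda)\leq-1$, the second sum contains $b/\pi$, so the two sums already differ
modulo $u^{p_u}$. This happens for $\nu=0$, $c=p_u=2$, $w=1$ and $\nu'=c/p_u$. So
\cite[Theorem 4.7]{CL} has to be read with the coordinates $\Lambda$ as input, as in the
algorithm on which it rests. For data in the canonical basis, the correction by $w$ is
needed.

\begin{example}
Maximality of $\M_1$ cannot be dropped from Theorem \ref{th:precision}. Take $\nu=0$,
$\M_2=0$ and $n\geq\max(p_\pi,\nu')$. The matrices $(u,0)$ and $(u,\pi^n)$ have the same
approximation and the same invariants $r,h,w$. Their maximal modules over $S_{\nu'}$ are
$uS_{\nu'}$ and $I_{\nu'}(\nu')$, and the second contains $\pi^{\lceil\nu'\rceil}$.
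\end{example}

\begin{example}
We do not claim that the condition on $p_\pi$ in \eqref{eq:hyp} is optimal. However, the loss
of $c$ digits in Remark \ref{rem:ordinary} is optimal to within one digit. Take $\nu=0$,
$0<\nu'\leq1$ and $p_\pi\geq2c$. The data $M_1=(\pi^c(u+a))$ and $M_2=(u^2-a^2)$ have the
same approximation for $a=0$ and $a=\pi^{p_\pi-c}$. The maximal sum is
$I_{\nu'}(\nu')\cdot(u+a)$, whose constant terms form the ideal $\pi a\Ri$. So the data do
not determine approximate generators at $\pi$-adic precision $p_\pi-c+2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Berkowitz}
S.~J. Berkowitz.
\newblock On computing the determinant in small parallel time using a small number of
processors.
\newblock {\em Inform. Process. Lett.}, 18:147--150, 1984.

\bibitem{BGR}
S.~Bosch, U.~G\"untzer, and R.~Remmert.
\newblock {\em Non-Archimedean analysis}.
\newblock Springer-Verlag, Berlin, 1984.

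\bibitem{BHU}
J.~P. Brennan, J.~Herzog, and B.~Ulrich.
\newblock Maximally generated Cohen--Macaulay modules.
\newblock {\em Math. Scand.}, 61:181--203, 1987.

\bibitem{CL}
X.~Caruso and D.~Lubicz.
\newblock Linear algebra over $\Z_p[[u]]$ and related rings.
\newblock {\em LMS J. Comput. Math.}, 17:302--344, 2014.
\newblock Statements and numbering are quoted from arXiv:1212.1053.

\bibitem{CL2}
X.~Caruso and D.~Lubicz.
\newblock Semi-simplifi\'ee modulo $p$ des repr\'esentations semi-stables~: une approche
algorithmique.
\newblock arXiv:1309.4194, 2013.

\bibitem{CVV}
X.~Caruso, T.~Vaccon, and T.~Verron.
\newblock On polynomial ideals and overconvergence in Tate algebras.
\newblock arXiv:2202.07509, 2022.

\bibitem{GR}
O.~Gabber and L.~Ramero.
\newblock Foundations for almost ring theory, release 7.5.
\newblock arXiv:math/0409584.

\bibitem{GabRaz}
A.~Gabizon and R.~Raz.
\newblock Deterministic extractors for affine sources over large fields.
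\newblock {\em Combinatorica}, 28:415--440, 2008.

\bibitem{Halmos}
P.~R. Halmos.
\newblock Shifts on Hilbert spaces.
\newblock {\em J. Reine Angew. Math.}, 208:102--112, 1961.

\bibitem{Herzog}
J.~Herzog.
\newblock Ringe mit nur endlich vielen Isomorphieklassen von maximalen, unzerlegbaren
Cohen--Macaulay-Moduln.
\newblock {\em Math. Ann.}, 233:21--34, 1978.

\bibitem{Ked}
K.~S. Kedlaya.
\newblock Some ring-theoretic properties of $\mathbf A_{\mathrm{inf}}$.
\newblock arXiv:1602.09016.

\bibitem{NY}
Y.~Nakajima and K.~Yoshida.
\newblock Ulrich modules over cyclic quotient surface singularities.
\newblock {\em J. Algebra}, 482:224--247, 2017. arXiv:1504.07688.

\bibitem{Popov}
V.~M. Popov.
\newblock Invariant description of linear, time-invariant controllable systems.
\newblock {\em SIAM J. Control}, 10:252--264, 1972.

\bibitem{Wunram}
J.~Wunram.
\newblock Reflexive modules on quotient surface singularities.
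\newblock {\em Math. Ann.}, 279:583--598, 1988.

\bibitem{Zelinsky}
D.~Zelinsky.
\newblock Linearly compact modules and rings.
\newblock {\em Amer. J. Math.}, 75:79--90, 1953.

\end{thebibliography}
\end{document}
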